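# Bounded-Horizon Simulates Instrumentation: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inductive invariant with quantifier alternation can be checked by instantiating its quantifiers with terms of bounded depth, or by instrumenting the program until the alternation disappears. Feldman, Padon, Immerman, Sagiv and Shoham proved that the first method, Bounded-Horizon, simulates every instrumentation in a natural class, with a bound of 1 or 2 depending on the shape of the invariant. We give one short proof of all three of their simulation theorems. It expands the two hypotheses over two finite sets of terms, and then observes that Skolemization only discards disjuncts. The proof yields bound 1 in every case.

*Key words and phrases:* EPR, Herbrand Expansion, Inductive Invariants, Instrumentation, Quantifier Instantiation.

## 1. Introduction

This paper concerns a basic step of deductive verification: showing that a transition relation $\delta$ preserves an invariant $I$, that is, refuting $I\land\delta\land\neg I'$. When $\delta$ is in effectively propositional logic (EPR) and $I$ has no quantifier alternation, the question is decidable. For $\forall^*\exists^*$ invariants it is not, and Feldman et al. [FPI+19] compare two ways to proceed.

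1. *Instrumentation* introduces a relation $r$ that stands for a quantified formula $\psi$. The user rewrites the program so that it has an alternation-free invariant $\widehat I$ mentioning $r$.
2. *Bounded-Horizon* leaves the program alone. It Skolemizes the verification condition and tests its ground instances up to a fixed term depth.

Their main result is that if the instrumentation adds no existential quantifiers, then Bounded-Horizon proves the invariant $I=\widehat I[\psi/r]$ of the original program. It consists of three theorems:

| Theorem in [FPI+19] | $\widehat I$ | $\psi$ | Bound |
|---|---|---|---|
| 4.13 | universal | existential with $r$ only positive in $\widehat I$, or universal with $r$ only negative | 1 |
| 4.14 | universal | alternation-free | 2 |
| 4.16 | alternation-free | alternation-free | 2 |

**Main results.** We prove the statement of the last row with the bound of the first (Theorem 4.2), which implies all three rows. The original proof has two lemmas and a further argument for each row, and carries a countermodel through a sequence of restrictions and reinterpretations. Ours has one elementary lemma and two steps, and treats the rows together. It uses no result of [FPI+19], and neither Herbrand's theorem nor compactness.

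**Outline.** Sections 2 and 3 recall the setting. Section 4 defines instrumentation and proves the theorem. Section 5 compares the proof with earlier work, and Section 6 concludes.

## 2. Preliminaries

The definitions in Sections 2, 3 and 4.1 are those of [FPI+19].

### 2.1. First-Order Logic

We work in first-order logic with equality. The vocabulary $\Sigma$ is finite and consists of constants and relation symbols. Function symbols come only from Skolemization.

**Syntactical Classes of Formulas.** The negation normal form $\mathrm{nnf}(\varphi)$ is obtained by eliminating $\to$ and $\leftrightarrow$ and pushing negations down to the atoms. We keep bound variables distinct. A formula is *alternation-free* if it is a Boolean combination of universal ($\forall^*$) and existential ($\exists^*$) formulas. In the negation normal form of such a formula, or of its negation, no $\exists$ lies in the scope of a $\forall$. An *EPR* sentence is an $\exists^*\forall^*$ sentence without function symbols.

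**Skolemization.** The Skolemization $\varphi_S$ of a sentence $\varphi$ is computed from $\mathrm{nnf}(\varphi)$, with the quantifiers left in place. Each $\exists y$ is deleted and $y$ is replaced by its *Skolem term* $f_y(\bar x)$. Here $f_y$ is fresh, and $\bar x$ lists the universal variables in whose scope $\exists y$ lies. If $\bar x$ is empty, $f_y$ is a constant. The remaining quantifiers are universal and can then be moved to the front.

**Substitution.** We write $\varphi[\psi/r]$ for the result of replacing each atom $r(\bar t)$ by $\psi(\bar t)$. Substitution preserves validity, since in any structure $r$ may be interpreted as the relation that $\psi$ defines.

### 2.2. Transition Systems and Inductive Invariants

Let $\Sigma'$ be a primed copy of $\Sigma$, and let $\varphi'$ denote the primed copy of a formula $\varphi$. A *transition relation* is an EPR sentence $\delta$ over $\Sigma\uplus\Sigma'$. Thus $\delta_S$ is universal, and its new symbols are all constants. A sentence $I$ over $\Sigma$ is an *inductive invariant* for $\delta$ if $I\land\delta\to I'$ is valid.

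## 3. Bounded-Horizon

Given $I$ and $\delta$, let
$$\mathit{Ind}=I_S\land\delta_S\land(\neg I')_S .$$
Let $\mathrm{BHT}_k$ be the finite set of ground terms, over $\Sigma\uplus\Sigma'$ and the Skolem symbols, in which function symbols are nested at most $k$ deep. As usual, we assume there is at least one constant.

An *instantiation* $\mathit{Ind}[\bar t]$ substitutes ground terms $\bar t$ for the universal variables of $\mathit{Ind}$ and drops the quantifiers. It has *depth at most $k$* if every term occurring in it belongs to $\mathrm{BHT}_k$.

**Definition 3.1** (Bounded-Horizon). $I$ is *provably inductive for $\delta$ with bound $k$* if the set
$$\{\,\mathit{Ind}[\bar t]\;\mid\;\bar t\in \mathrm{BHT}_k,\ \mathit{Ind}[\bar t]\text{ has depth at most }k\,\}$$
is unsatisfiable.

The set grows with $k$, so a proof with bound 1 is also a proof with bound 2.

## 4. Power of Bound 1 for Proving Inductiveness

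### 4.1. Instrumentation

Let $\psi(\bar x)$ be a formula over $\Sigma$, and let $r$ be a fresh relation symbol of the same arity. Put $\widehat\Sigma=\Sigma\cup\{r\}$. An instrumented program is a transition relation $\widehat\delta=\exists\bar z.\,\varphi(\bar z)$ over $\widehat\Sigma\uplus\widehat\Sigma'$, where $\varphi$ is universal.

An *existential naming* $\eta$ maps each variable in $\bar z$ to a constant of $\delta_S$ or of $\widehat\delta$. We write $\eta(\widehat\delta)$ for $\varphi(\eta(\bar z))$. This sentence is universal and implies $\widehat\delta$.

**Definition 4.1** (Instrumentation Without Additional Existentials). $\widehat\delta$ is a *sound instrumentation without additional existentials* for $\delta$ and $\psi$ if, for some existential naming $\eta$, the sentence
$$\delta_S\to\eta(\widehat\delta)[\psi/r,\psi'/r']$$
is valid.

### 4.2. From Instrumentation to Bound 1

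**Theorem 4.2.** *Let $\widehat\delta$ be a sound instrumentation without additional existentials for $\delta$ and $\psi$, and let $\widehat I$ be an inductive invariant for $\widehat\delta$. If $\widehat I$ and $\psi$ are alternation-free, then $I=\widehat I[\psi/r]$ is provably inductive for $\delta$ with bound 1.*

**Proof idea.** Let the quantifiers of $\widehat I$ range over the constants, and all other quantifiers over the terms of depth at most 1. The hypotheses show that the verification condition is still unsatisfiable with these ranges. Every Skolem term falls within the range of the quantifier it replaces, so Skolemization only makes the condition stronger.

For a finite nonempty set $R$ of ground terms, we use the abbreviations
$$\forall x{\in}R.\ \theta\;=\;\bigwedge_{t\in R}\theta[t/x],\qquad\qquad \exists x{\in}R.\ \theta\;=\;\bigvee_{t\in R}\theta[t/x].$$
The *expansion* $\varphi^R$ is obtained by bounding every quantifier of $\varphi$ by $R$ in this way.

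**Lemma 4.3.** *If $\varphi$ is a valid sentence without function symbols and $R$ contains its constants, then $\varphi^R$ is valid.*

*Proof.* Given a structure $\mathcal A$, let $\mathcal B$ have as its domain the values of the terms in $R$, with the relations and constants of $\varphi$ inherited from $\mathcal A$. In $\mathcal A$, a quantifier bounded by $R$ ranges exactly over this domain. So $\mathcal A\models\varphi^R$ follows from $\mathcal B\models\varphi$. ∎

*Proof of Theorem 4.2.* Write $C=\mathrm{BHT}_0$, $T=\mathrm{BHT}_1$ and $U=\eta(\widehat\delta)$. Let $\sigma$ be the substitution $[\psi^T/r,\ (\psi')^T/r']$.

*Step 1: expand the hypotheses.* The sentences
$$\delta_S\to U[\psi/r,\psi'/r']\qquad\text{and}\qquad \widehat I\land U\to\widehat I'$$
are valid, the first by Definition 4.1 and the second because $U$ implies $\widehat\delta$. They have no function symbols, and their constants lie in $C$. Expand the first over $T$. Expand the second over $C$ and then apply $\sigma$. By Lemma 4.3, this gives the valid sentences
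$$(\delta_S)^T\to U^T\sigma\qquad\text{and}\qquad \widehat I^{\,C}\sigma\land U^C\sigma\to(\widehat I')^C\sigma .$$
Since $U$ is universal and $C\subseteq T$, every conjunct of $U^C\sigma$ is a conjunct of $U^T\sigma$. Hence
$$E\;=\;\widehat I^{\,C}\sigma\;\land\;(\delta_S)^T\;\land\;\neg(\widehat I')^C\sigma$$
is unsatisfiable.

*Step 2: discard disjuncts.* Let $\Phi=\mathrm{nnf}(I\land\delta_S\land\neg I')$, so that $\mathit{Ind}=\Phi_S$. Call a quantifier of $\Phi$, and its variable, *outer* if it comes from $\widehat I$ or $\widehat I'$. Call it *inner* if it comes from $\psi$, $\psi'$ or $\delta_S$. Then $\mathrm{nnf}(E)$ is $\Phi$ with the outer quantifiers bounded by $C$ and the inner ones bounded by $T$.

Consider a quantifier $\exists y$ of $\Phi$.

- If it is outer, then so is every quantifier enclosing it. None of these is universal, as $\widehat I$ is alternation-free. So its Skolem term is a constant, and lies in $C$.
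- If it is inner, then it comes from a copy of $\psi$ or $\psi'$. As $\psi$ is alternation-free, every universal quantifier enclosing it is outer. So the arguments of its Skolem term range over $C$, and each resulting term lies in $T$.

Thus the Skolem term always lies in the set that bounds $y$. Substituting it for $y$ amounts to keeping one disjunct of each disjunction that $\exists y$ produces. In negation normal form, discarding disjuncts strengthens a formula. Doing this for every $\exists y$ therefore leaves $\mathrm{nnf}(E)$ unsatisfiable.

What remains is $\mathit{Ind}$ with its universal quantifiers bounded. Moving them to the front gives the conjunction of all instantiations $\mathit{Ind}[\bar t]$ with outer variables taken from $C$ and inner variables from $T$. Function symbols in $\mathit{Ind}$ are applied only to outer variables, so all these instantiations have depth at most 1. ∎

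**Example 4.4.** The client-server example of [FPI+19] has
$$\widehat I=\forall u,p.\ \mathit{resp}(u,p)\to r(u,p),\qquad \psi(u,p)=\exists q.\ \mathit{req}(u,q)\land\mathit{match}(q,p).$$
The first conjunct of $E$ is
$$\forall u,p{\in}C.\ \ \mathit{resp}(u,p)\to\exists q{\in}T.\ \mathit{req}(u,q)\land\mathit{match}(q,p),$$
and Step 2 keeps the disjunct $q=f_q(u,p)$. A negative occurrence of $r$ would contribute $\forall q{\in}T$ instead. That variable takes values of depth 1 but is never the argument of a function symbol, so it adds no depth.

**Remark 4.5** (Several instrumentation relations). The proof is unchanged when $r$ and $\psi$ are tuples of relation symbols and alternation-free formulas, substituted simultaneously.

**Remark 4.6** (The coarser check). The proofs in [FPI+19] work with a subset of the instances allowed by Definition 3.1. In it, all universal variables of a conjunct of $\mathit{Ind}$ share one range: $\mathrm{BHT}_{k-1}$ for $I_S$, and $\mathrm{BHT}_k$ for a conjunct without function symbols. In the third row of the table, $(\neg I')_S$ is treated like $I_S$.

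Our proof gives the original bounds for this check as well. Every variable in our refutation ranges within $\mathrm{BHT}_1$, so $k=2$ always suffices. In the first row, $I_S$ has only outer universal variables and $(\neg I')_S$ has no function symbols, so $k=1$ suffices.

## 5. Related Work

**Bounded-Horizon.** The simulation theorems are due to Feldman, Padon, Immerman, Sagiv and Shoham [FPI+17, FPI+19]; see also [Fel17]. Theirs is the only earlier proof we know of. It starts from a model of the instances, restricts it to terms of depth 1, and converts the Skolem functions back into quantifiers. It then reinterprets constants, defines $r$ by $\psi$, and restricts again to the constants. This is carried out for universal $\widehat I$ and then repeated for alternation-free $\widehat I$.

The two ranges $C$ and $T$, and the use of substitution, come from that argument. Our simplification is to expand each hypothesis separately over its own range. Lemma 4.3 then replaces the work on the countermodel, and one observation about disjuncts replaces the three treatments of Skolem functions.

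The improvement to bound 1 is also close to the surface in their work. Their proof of Theorem 4.14 passes through the instances we use, although it states bound 2. A remark commented out in the arXiv source notes bound 1 for a tentative semantic variant of the check.

**Herbrand Expansions.** Expansion over a finite set of terms is classical [Her30], and Lemma 4.3 is the standard fact that validity survives relativization. Expansions from which some instances have been discarded appear as *sub-expansions* in Wirth's account of Herbrand's theorem [Wir14].

**Quantifier Instantiation.** Finitely many instances suffice when the dependencies among Skolem functions are stratified [GM09, ARS10]. This fact underlies the verification of Paxos by instrumentation in [PLSS17]. Step 2 has the same flavor, since the Skolem functions lead only from $C$ to $T$. Here the verification condition need not be stratified, and Step 1 shows that these ranges can nevertheless be imposed on it. Löding, Madhusudan and Peña [LMP18] study the completeness of term instantiation with background theories, without a fixed bound on depth.

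## 6. Conclusion

The simulation of instrumentation by Bounded-Horizon rests on two facts: expansion preserves validity, and Skolem terms that stay within range only select disjuncts. Together they prove the three theorems of Feldman et al. at once, with bound 1 throughout. In particular, if bound 1 fails on an invariant $I$, then $I$ cannot be obtained as $\widehat I[\psi/r]$ from any instrumentation covered by Theorem 4.2, whatever the polarity of $r$.
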